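\documentclass[11pt]{article}
\usepackage{amssymb,amsmath}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{op}[thm]{Problem}
\newenvironment{pf}{\noindent{\bf Proof:}}{\hfill$\Box$\par\medskip}

\begin{document}

\title{\bf Packing Steiner trees with edge-connectivity $(19/8+o(1))k$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Given a graph $G$ and a set $S\subseteq V(G)$, let $\lambda_S(G)$ be the largest number of edge-disjoint trees of $G$ that contain $S$. Kriesell conjectured that $\lambda_S(G)\ge k$ whenever $S$ is $2k$-edge-connected. The best published sufficient condition, due to DeVos, McDonald and Pivotto, is edge-connectivity $5k+4$.

In this paper we prove that edge-connectivity $(19/8+\varepsilon)k$ suffices once $k\ge C_\varepsilon\log^2|S|$. Nothing is assumed about the number, the degrees or the adjacencies of the vertices outside $S$. We decompose the graph along minimum cuts into hypergraphs of rank three, and in each of them we mix three random constructions, one of which is a packing of branchings. The conjecture itself remains open.
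\end{abstract}

\section{Introduction}\label{sec:intro}

For undefined terms on graphs, matroids and polyhedra see \cite{Schrijver}. Graphs are finite and may have parallel edges. Let $G$ be a graph and let $S$ be a set of at least two of its vertices, the {\em terminals}. An {\em $S$-tree} is a tree of $G$ containing $S$, and $\lambda_S(G)$ denotes the largest number of edge-disjoint $S$-trees. We call $S$ {\em $\lambda$-edge-connected} if at least $\lambda$ edges must be deleted to separate two terminals.

A central question on tree connectivity is how far the packing number can fall below the connectivity of the terminals. For Eulerian digraphs there is no loss at all, as Sun and Yeo \cite{Sun-Yeo} deduced from a theorem of Bang-Jensen, Frank and Jackson \cite{BFJ}. For undirected graphs a factor two is lost already when $S=V(G)$, and this is believed to be the worst case.

\begin{conj}\label{conj}\cite{Kriesell}
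If $S$ is $2k$-edge-connected in $G$, then $\lambda_S(G)\ge k$.
\end{conj}

The table lists the connectivities known to force $k$ edge-disjoint $S$-trees; see \cite{Zeng} for a recent account.

\begin{center}
\begin{tabular}{|l|c|c|}\hline
Assumption & Connectivity & Source\\ \hline\hline
$S=V(G)$ & $2k$ & \cite{NW,Tutte}\\ \hline
non-terminals have even degree & $2k$ & \cite{Kriesell}\\ \hline
non-terminals are pairwise non-adjacent & $3k$ & \cite{FKK}\\ \hline
none & $26k$ & \cite{Lau}\\ \hline
none & $6.5k$ & \cite{West-Wu}\\ \hline
none & $5k+4$ & \cite{DMP}\\ \hline
$k\ge C_\varepsilon\log^2|S|$ & $(2.375+\varepsilon)k$ & Theorem~\ref{main}\\ \hline
\end{tabular}
\end{center}

The last row is our main result.

\begin{thm}\label{main}
For every $\varepsilon>0$ there is a constant $C$ with the following property. If $S$ is $\lambda$-edge-connected in $G$ and $\lambda\ge C\log^2|S|$, then $\lambda_S(G)\ge(8/19-\varepsilon)\lambda$.
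\end{thm}

Thus the optimal constant in this range lies between $2$ and $19/8$. We do not reach $2$, and we say nothing about small $k$.

Taking $k$ large does not reduce the problem to fractional packing with edge capacities. A non-terminal of degree three can serve only one tree, whereas its edges can carry fractional trees of total weight $3/2$. Indeed, Theorem~\ref{main} implies the following bound for vertex weights, with no restriction on $\lambda$.

\begin{cor}\label{cor}
Suppose that $S$ is $\lambda$-edge-connected and that the non-terminals have degree at most three and non-negative weights of sum $W$. Then some $S$-tree has weight at most $19W/(8\lambda)$.
\end{cor}
\begin{pf}
Glue $N$ copies of $G$ along $S$. For large $N$ there are $(8/19-\varepsilon)N\lambda$ edge-disjoint minimal $S$-trees. No two share a non-terminal, so their total weight is at most $NW$. Project the lightest one to $G$ and let $\varepsilon\to0$.
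\end{pf}

Like \cite{Lau,West-Wu,DMP}, we extend colourings across small cuts. However, we extend only random colourings whose statistics we control. Section~\ref{sec:dec} reduces each extension to a problem on a hypergraph of rank three. Section~\ref{sec:three} gives three random solutions of that problem, each wasting a different resource, and Section~\ref{sec:mix} balances them. Theorem~\ref{main} is proved in Section~\ref{sec:proof}.

\paragraph{Additional Terminology and Notation.}
We write $\delta(X)$ for the set of edges or hyperedges meeting both $X$ and its complement, and $d(X)=|\delta(X)|$. Also $x(A)=\sum_{e\in A}x_e$ and $t_+=\max\{t,0\}$. For a partition $P$, let $q_P(e)$ be the number of parts meeting the set $e$. The common refinement of $P$ and $Q$ is $P\wedge Q$, and their finest common coarsening is $P\vee Q$. The function $-|P|$ is submodular on this lattice, and so is $q_P(e)$ when $|e|\le3$.

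\section{Decomposition along minimum cuts}\label{sec:dec}

We start with a standard application of Mader's theorem.

\begin{thm}\cite{Mader}\label{mader}
Let $v$ be a vertex of degree $2$ or at least $4$ that is incident with no cut-edge. Then two edges at $v$ can be split off without changing the local edge-connectivity between any two other vertices.
\end{thm}

\begin{lem}\label{reduce}
In proving Theorem~\ref{main} we may assume that there is a vertex $r\notin S$ such that $S+r$ is $\lambda$-edge-connected, the vertices of $S+r$ have degree $\lambda$, all other vertices have degree three, and every edge lies in a cut of size $\lambda$ separating $S+r$.
\end{lem}
\begin{pf}
Join each terminal to a new vertex by $\lambda$ parallel edges, and make the new vertices the terminals. Attach $r$ to an old terminal in the same way. As long as $S+r$ stays $\lambda$-edge-connected, delete edges and split off pairs of edges at vertices outside $S+r$. Packings in the resulting graph lift to the original one.

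At the end every edge lies in a cut as required. Since $\lambda\ge2$, a cut-edge could be deleted, so there is none. By Theorem~\ref{mader} the vertices outside $S+r$ have degree $0$ or $3$, and we discard the isolated ones.
\end{pf}

From now on $G$ is as in Lemma~\ref{reduce} and $n=|S|$. A set $X\subseteq V(G)-r$ is {\em tight} if it meets $S$ and $d(X)=\lambda$. Fix a maximal laminar family of tight sets and call its members {\em clusters}. They include $V(G)-r$ and the single terminals. The {\em children} of a cluster are the maximal clusters properly contained in it. The next lemma is the usual uncrossing argument, as in \cite{Jain}.

\begin{lem}\label{uncross}
Every edge lies in $\delta(U)$ for some cluster $U$.
\end{lem}
\begin{pf}
Given an edge $g$, choose a tight set $X$ with $g\in\delta(X)$ that crosses as few clusters as possible. Suppose that $X$ crosses a cluster $Y$. If $X\cap Y$ meets $S$, then $X\cap Y$ and $X\cup Y$ are tight and no edge joins $X\setminus Y$ to $Y\setminus X$. Otherwise $X\setminus Y$ and $Y\setminus X$ are tight and no edge joins $X\cap Y$ to the complement of $X\cup Y$.

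In either case $g$ lies in the cut of one of the two new tight sets. This set does not cross $Y$, and every cluster crossing it also crosses $X$, a contradiction. So $X$ is a cluster, by maximality.
\end{pf}

Let $U$ be a cluster with $|U|>1$. Contract each child of $U$, and contract $V(G)\setminus U$ to a vertex $\rho$. By Lemma~\ref{uncross} the uncontracted vertices are pairwise non-adjacent. Each of them, say $z$, has three distinct neighbours: two edges to a child $C$ would give $d(C+z)<\lambda$, and two edges to $\rho$ would give $d(U-z)<\lambda$. Replace each such $z$ by the triple of its neighbours.

We obtain a hypergraph $H_U$ on $V_U+\rho$, where $V_U$ is the set of children. Note that $|V_U|\ge2$, so there are fewer than $2n$ clusters. Every vertex of $H_U$ has degree $\lambda$. Every cut of $H_U$ has at least $\lambda$ hyperedges, as one sees by placing each $z$ with the majority of its neighbours. A hyperedge containing $\rho$ is a {\em port}, and the others are {\em inner}. A port is {\em direct} if it has size two and a {\em fork} if it has size three.

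A {\em wire} is an edge of $G$ together with a direction in which it enters some cluster. The wires entering $U$ correspond to the ports of $H_U$. The wires entering a child $v$ correspond to the hyperedges $e\ni v$, and we speak of {\em the wire of $e$ at $v$}.

A wire entering $U$ at a direct port is also the wire of that port at the child. A wire entering $U$ at a fork has two {\em successors}, the wires of the fork at its two children. So every wire has exactly one origin: it is a {\em root wire} leaving $r$, a wire of an inner hyperedge, or a successor. A {\em family} consists of a root wire, or of the wires of an inner hyperedge, together with all their descendants. Since children are disjoint, a family contains at most one wire entering any cluster and accounts for at most one hyperedge of any $H_U$.

\begin{lem}\label{colour}
Suppose that some wires are coloured from $\{1,\dots,k\}$ so that the following hold.
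\begin{description}
\item[(i)] Every coloured wire that has successors has a successor of its own colour.
\item[(ii)] For every $H_U$ and every colour $i$, the sets
$\{v\in e-\rho:\mbox{the wire of $e$ at $v$ has colour }i\}$, where $e\in E(H_U)$,
form a connected hypergraph on $V_U$.
\end{description}
Then $\lambda_S(G)\ge k$.
\end{lem}
\begin{pf}
Give an edge colour $i$ if all of its wires have colour $i$. Only inner hyperedges of size two carry two wires. By (i), the head of a wire of colour $i$ entering a cluster is joined in colour $i$ to a terminal of that cluster. By (ii) and induction, the terminals of every cluster are connected in every colour.
\end{pf}

\section{Three random schemes}\label{sec:three}

In this section and the next, $H$ is any hypergraph on $V+\rho$, with $|V|\ge2$, whose hyperedges have size two or three. It carries rational weights $x\ge0$ which are {\em feasible}: $x(\delta(X))\ge2$ for all $\emptyset\ne X\subseteq V$, with equality for $X=V$.

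A {\em scheme} consists of a set $K_e\subseteq e$ for each inner $e$, an object $p$ which is a port or $\emptyset$, and a set $J$ of ports. We require that the sets $K_e$, $p-\rho$ and $e-\rho$ for $e\in J$ form a connected hypergraph on $V$. Later a scheme will describe one colour: $p$ arrives with that colour, and $J$ has to be paid for from uncoloured edges. A random scheme has {\em type $(\nu,\iota)$} if
\[
\begin{array}{lll}
\Pr[K_e\ne\emptyset]\le\nu x_e, & \Pr[v\in K_e]\le x_e & \mbox{for inner $e$ and }v\in e,\\[2pt]
\Pr[p=e]=\iota x_e, & \Pr[e\in J]\le(\frac12-\iota)x_e & \mbox{for ports }e.
\end{array}
\]
For $v\in V$ and a set $A$ of inner hyperedges at $v$, let $E_{v,A}$ be the event that $v\in K_e$ for some $e\in A$.

We need three classical results, all of which can be found in \cite{Schrijver}. The first two are due to Edmonds, and the third is the weighted form of Hall's theorem.

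\begin{thm}\label{edmonds}
Let $R_1,\dots,R_N$ be non-empty vertex sets of a digraph. There are arc-disjoint spanning branchings with these root sets if and only if every non-empty vertex set $X$ is entered by at least $|\{i:R_i\cap X=\emptyset\}|$ arcs.
\end{thm}

\begin{thm}\label{union}
Let $M_i$ be matroids on $E$ with rank functions $r_i$. If $\sum_ir_i(B)\ge|B|$ for all $B\subseteq E$, then $E$ can be partitioned into sets independent in the respective $M_i$. If $|E\setminus B|\ge\sum_i(r_i(E)-r_i(B))$ for all $B\subseteq E$, then the $M_i$ have disjoint bases.
\end{thm}

\begin{thm}\label{hall}
Suppose that finitely many events $E_i$ and numbers $c_i\ge0$ satisfy $\Pr[\bigcup_{i\in A}E_i]\ge c(A)$ for every index set $A$. Then, using extra randomness, one can choose at most one index whose event occurs, so that each $i$ is chosen with probability exactly $c_i$.
\end{thm}

The first scheme makes full use of the ports but overuses the triples. The numbers $j_{e,v}$ record unused capacity.

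\begin{lem}\label{first}
There are a random scheme of type $(3/2,1/2)$ and numbers $j_{e,v}\ge0$, for inner $e$ and $v\in e$, such that
\[
\Pr[K_e\ne\emptyset]+\sum_{v\in e}j_{e,v}\le\tfrac32x_e,\qquad \Pr[v\in K_e]+j_{e,v}\le x_e,
\]
and $\Pr[E_{v,A}\mbox{ and }v\notin p]\ge x(A)/2-\sum_{e\in A}j_{e,v}$ for all $v$ and $A$.
\end{lem}
\begin{pf}
Let $N$ clear all denominators. Between any two vertices of an inner hyperedge $e$ put $Nx_e/(2|e|-2)$ arcs in each direction. For each port $e$ take $Nx_e/2$ copies of the root set $e-\rho$, giving $N$ root sets in all. The arcs entering $X$ and the root sets meeting $X$ together number $Nx(\delta(X))/2\ge N$. So Theorem~\ref{edmonds} applies.

Choose one of the $N$ branchings uniformly. Let $p$ be its port, let $J=\emptyset$, and let $K_e$ consist of the ends of its arcs that come from $e$. An arc from $e$ leaves $v$ with probability at most $x_e/2$, and one enters $v$ with probability $x_e/2-j_{e,v}$ for some $j_{e,v}\ge0$. At most one arc enters $v$, and none if $v\in p$. All assertions follow.
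\end{pf}

For the other two schemes we pass from cuts to partitions. Put $y_e=x_e/2$ for each port $e$, and identify $e$ with $e-\rho$. Let $\phi_P(e)$ be $0$, $1$ or $3/2$ according as $q_P(e)$ is $1$, $2$ or $3$. Summing $x(\delta(X))\ge2$ over the parts of a partition $P$ of $V$, and using $\sum y_e=1$, we get
\begin{equation}\label{part}
\sum_{e\ \rm inner}x_e\phi_P(e)+\sum_{e\ \rm port}y_e\phi_P(e)\ge|P|-1 .
\end{equation}

The second scheme loses nothing on the triples. Its proof uncrosses partitions, as was done for hypergraphic relaxations in \cite{CKP}.

\begin{lem}\label{second}
There is a random scheme of type $(1,1/3)$.
\end{lem}
\begin{pf}
We prove the following by induction on $|V|\ge1$. Suppose that inner sets of size at most three with weights $x\ge0$, and ports of size at most two with a probability vector $y$, satisfy (\ref{part}). Then there is a random connected spanning collection of these sets, containing each inner $e$ with probability at most $x_e$ and each port $e$ with probability $y_e$. Moreover, at most one port $p$ of the collection can be designated so that $\Pr[p=e]=2y_e/3$. The lemma follows by letting $J$ consist of the other ports of the collection.

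If the collection always has exactly one port, we simply designate it with probability $2/3$. This settles $|V|=1$. The conclusion is convex in $(x,y)$ and monotone in $x$, so we may assume that $(x,y)$ is a vertex of the polyhedron just described. Discard the sets of weight zero. If a set of size at least two has weight at least one, then we take it, contract it and use induction. Assume that there is no such set.

By submodularity, the partitions attaining equality in (\ref{part}) form a sublattice on which each $\phi_P(e)$ is modular. Let $P_0<\dots<P_m=\{V\}$ be a maximal chain in it. For a modular function $\psi$ on this sublattice we have
\[
\psi(P\wedge P_i)-\psi(P\wedge P_{i-1})=\psi((P\wedge P_i)\vee P_{i-1})-\psi(P_{i-1}),
\]
and $(P\wedge P_i)\vee P_{i-1}$ is $P_{i-1}$ or $P_i$. So $\psi$ vanishes everywhere if it vanishes on the chain. Hence the chain spans all constraints (\ref{part}) that hold with equality. If there are $t$ inner sets and $u$ ports, it follows that $t+u\le m+1$.

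Say that $e$ has $q_{P_{i-1}}(e)-q_{P_i}(e)$ {\em incidences} with {\em level} $i$. Subtracting the equation of $P_i$ from that of $P_{i-1}$ gives an equation whose right side is a positive integer. Each incidence contributes less than one to its left side. So every level has at least two incidences, and
\[
2m\le 2t+u\le 2m+2-u .
\]
Thus $u\le2$. If $u=1$, then the port has weight one, so it is a singleton without incidences, and $2m\le2t\le2m$. In both cases every level and every inner set has exactly two incidences, and for $u=2$ each port has one. So every set has its vertices in distinct parts of $P_0$, and (\ref{part}) forces $P_0$ to be the partition into singletons. Also, each level merges exactly two parts.

Regard each triple as an edge between its two levels. It has coefficient $1/2$ in the equation of the lower level and $1$ in that of the higher one. No level is the lower level of two triples, since the left side would be less than one. So the lowest level of each component of this graph is incident with a port. Hence $u=2$ and the graph is a single path with the ports at its ends. If $m=1$, then both ports equal $V$, and we choose one according to $y$.

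Let $m\ge2$. Level $1$ carries a port $e_0$ and is the lower level of a triple, so $y_{e_0}>1/2$. The other port $e'$ therefore does not share its level with the lower end of a triple. So level $1$ is the only local minimum of the path, which visits $1,\dots,m$ in order. Let $e_i$ be the triple joining levels $i$ and $i+1$, and let $z_i$ be the weight of $e_i$ for $0\le i<m$. The level equations read
\[
z_{i-1}+z_i/2=1\quad(1\le i<m),\qquad z_{m-1}=1-y_{e'}=z_0 .
\]
Hence all $z_i$ equal $2/3$, and $y_{e'}=1/3$. Any collection with an incidence at every level is connected and spanning.

If $m\ge3$, colour $e_0,\dots,e_{m-1}$ with three colours so that consecutive sets differ and $e_0,e_{m-1}$ agree. Omit a uniformly random colour class, and take $e'$ exactly when $e_0$ is omitted. This collection has exactly one port and the required probabilities.

If $m=2$, then $e_1=V$. Take $\{e_1\}$, $\{e_0,e_1\}$ or $\{e_0,e'\}$, each with probability $1/3$. In the second case designate $e_0$. In the third designate $e_0$ with probability $1/3$ and $e'$ otherwise. Then $\Pr[p=e_0]=4/9$ and $\Pr[p=e']=2/9$.
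\end{pf}

Lemma~\ref{second} gives little control of the events $E_{v,A}$. The third scheme is a compromise. It adapts the random contraction method of Byrka, Grandoni, Rothvo{\ss} and Sanit\`a \cite{BGRS}, in the matroid form of Goemans, Olver, Rothvo{\ss} and Zenklusen \cite{GORZ}. The next lemma and the Claim below are essentially from \cite{GORZ}; we prove the versions that we need.

\begin{lem}\label{subm}
Let $|V|\ge2$, and let $h\ge0$ be a function on the non-empty subsets of $V$ that is submodular on intersecting pairs. If $z\ge0$ satisfies $\sum_Xz_X(q_P(X)-1)\ge|P|-1$ for all partitions $P$, then $\sum_Xz_Xh(X)\ge h(V)$.
\end{lem}
\begin{pf}
We use induction on $|V|$. Replacing $h(X)$ by $\min_{Y\supseteq X}h(Y)$, we may assume that $h$ is monotone. Keeping the hypothesis and $\sum z_X$, and without increasing $\sum z_Xh(X)$, choose $z$ to maximize $\sum z_X|X|^2$.

Suppose that equality holds for some $P$ with $1<|P|<|V|$, and let $Y$ be a part with $|Y|\ge2$. The traces on $Y$ satisfy the hypothesis, so $\sum z_Xh(X\cap Y)\ge h(Y)$, summing over the $X$ that meet $Y$. On $V/Y$ define $h'(X)=h(X\cup Y)-h(Y)$ if $X$ meets $Y$, and $h'(X)=h(X)$ otherwise. Induction gives $\sum z_Xh'(X)\ge h(V)-h(Y)$. Adding the two inequalities and using submodularity, we are done.

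Otherwise the support of $z$ is laminar, since a little weight could be moved from two crossing sets to their union and intersection. Partition $V$ into the maximal proper subsets in the support and singletons. This partition shows that $z_V\ge1$.
\end{pf}

\begin{lem}\label{third}
There is a random scheme of type $(5/4,1/4)$ in which $\Pr[E_{v,A}]\ge x(A)/(1+x(A))$ for all $v$ and $A$, and $E_{v,A}$ is independent of the event $p=e$ for each direct port $e$.
\end{lem}
\begin{pf}
Let $N$ clear all denominators. We replace hyperedges by {\em copies}, each made of one or two graph edges called {\em units}. An inner $e$ of size two gives $Nx_e$ one-unit copies, and a fork $e$ gives $Ny_e$ one-unit copies of $e-\rho$. An inner triple $e$ gives $Nx_e/2$ {\em couples}. A couple names the vertices of $e$ as $a,b,c$, and consists of a copy with unit $ab$ and a {\em double} copy with units $ca,cb$.

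For a set $W$ of {\em live} units, let $e_j$ be the vertex set of the live units of copy $j$. Summing over the copies with $e_j\ne\emptyset$, which we also call live, put
\[
F(W,P)=\sum_j(q_P(e_j)-1)-N(|P|-1).
\]

The couples can be named so that $F(W,P)\ge0$ for all $P$ when all units are live. Indeed, by (\ref{part}) this holds if each unit $ab$ is replaced by a wildcard that counts $1$ whenever $q_P(e)\ge2$. Replace the wildcards one at a time. If neither $ab$ nor $ac$ can replace a wildcard, then $F=0$ for partitions $P$ and $Q$ inducing $\{ab,c\}$ and $\{ac,b\}$ on $e$. All terms of $F$ are submodular, and the wildcard's term is strictly so on this pair. So $F<0$ at $P\wedge Q$ or $P\vee Q$, a contradiction.

The function $F$ is jointly submodular in $(W,P)$. To see this, restrict to the vertices of one copy. Its term is $\mathrm{rk}(W\vee P)-\mathrm{rk}(P)$ in the lattice of partitions of at most three points, where the rank function is modular. This term is non-increasing in $P$, and restriction preserves meets and can only make joins coarser than the join of the restrictions.

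Call $(W,R)$ {\em valid} if $F(W,P)\ge0$ for all partitions $P\ge R$. Let $R_j$ be obtained from $R$ by merging the parts that meet $e_j$.

\medskip\noindent{\bf Claim.} {\em If $(W,R)$ is valid and $|R|\ge2$, then there are sets $B_j\subseteq W$, one for each live copy, such that every $(W\setminus B_j,R_j)$ is valid and each live unit lies in exactly $N$ of them.}\medskip

The function $r_j(B)=|B|+\min_{P\ge R_j}F(W\setminus B,P)$ is submodular, vanishes at $\emptyset$ and has increments $0$ or $1$. So it is a matroid rank function, and $B$ is independent exactly when $(W\setminus B,R_j)$ is valid. Fix $B$ and let $m=-\min_{P\ge R}F(W\setminus B,P)$, so that $0\le m\le|B|$. For a set $X$ of parts of $R$, let $h(X)$ be the minimum of $m+F(W\setminus B,P)$ over those $P\ge R$ that have $X$ inside one part. Lemma~\ref{subm} on $V/R$ gives $\sum_jh(e_j)\ge Nm$. Any bipartition shows that at least $N$ copies are live, so
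\[
\sum_jr_j(B)=\sum_j(|B|-m+h(e_j))\ge N|B|.
\]
The Claim follows from Theorem~\ref{union}, after replacing each unit by $N$ parallel elements.

\medskip
We now run a finite-state Markov process in continuous time. Initially all units are live and $R$ consists of singletons. Each live copy $j$ {\em fires} at rate $1/N$, which replaces $(W,R)$ by $(W\setminus B_j,R_j)$. Once $|R|=1$, firings change nothing and the units die independently at rate one. Thus every live unit always dies at rate one. Eventually $W=\emptyset$, and then validity gives $|R|=1$. So the fired sets $e_j$ connect $V$.

If the two units of a double copy currently die simultaneously at rate $u$, we also let it have {\em idle} firings at rate $u/(2N)$, which change nothing. Give a copy with $0$, $1$ or $2$ live units the {\em value} $0$, $1/N$ or $3/(2N)$. With two live units the value falls at expected rate $(2(1-u)\cdot\frac12+u\cdot\frac32)/N=(1+u/2)/N$. So every copy fires at exactly the expected rate at which its value falls.

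An ordinary firing {\em marks} the vertices of $e_j$, and an idle one marks $c$. A firing of the copy $ab$ of a couple also marks $c$ with probability $1/2$. Let $K_e$ be the set of vertices marked by copies of $e$. The expected number of firings of the copies of an inner $e$ is their initial value, which is at most $5x_e/4$.

For inner $e$ and $v\in e$, define a potential $M_{e,v}$ as follows. A couple with $v=c$ contributes the value of its double copy plus half the value of its other copy. Apart from these couples, each live unit of $e$ at $v$ contributes $1/N$. Then $M_{e,v}$ decreases from $x_e$ to $0$, at an expected rate equal to the rate at which $e$ marks $v$. Hence $\Pr[v\in K_e]\le x_e$.

Let $M=\sum_{e\in A}M_{e,v}$. Let $Z=1/(1+M)$ until a member of $A$ marks $v$, and $Z=0$ afterwards. A drop of $M$ by $\Delta$ raises $Z$ by at most $\Delta Z$, while a mark lowers it by $Z$. So $Z$ is a supermartingale, and $E_{v,A}$ fails with probability at most $1/(1+x(A))$.

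It remains to choose $p$ and $J$. Let $D$ be the total $x$-weight of the direct ports. Independently of the process, let $p$ be the direct port $e$ with probability $x_e/4$. By the same supermartingale argument, some member of a set $B$ of forks fires with probability at least
\[
\frac{y(B)}{1+y(B)}\ge\frac{y(B)}{2-D/2}=\frac{x(B)/4}{1-D/4}.
\]
So, when no direct port was chosen, Theorem~\ref{hall} lets us choose $p$ among the fired forks, or $p=\emptyset$, so that overall $\Pr[p=e]=x_e/4$. Let $J$ consist of the other fired forks. A fork fires with probability at most $x_e/2$, so $\Pr[e\in J]\le x_e/4$.
\end{pf}

\section{Mixing the schemes}\label{sec:mix}

Every child needs its own port $p$ in turn, and its parent must supply it. The next theorem shows that ports can be supplied at the rate at which they are consumed. Forks supply only half of their share, and the rest will come from unused branches. The parameter $\gamma$ and the dummy edges leave room for sampling errors.

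\begin{thm}\label{local}
Let $0<\gamma\le1/4$ and $\theta=5/16-\gamma$. Let $x$ be feasible, with $x(\delta(v))\le2+\gamma^2$ for all $v\in V$. Suppose that some inner edges are declared {\em dummy}, and that they have weight at least $\gamma$ at each $v\in V$. Then there is a random scheme of type $(19/16,\theta)$, together with a random $g(v)\in\delta(v)\cup\{\emptyset\}$ for each $v\in V$, such that for all $e\in\delta(v)$:
\begin{description}
\item[(i)] if $g(v)=e$, then $v\in K_e$ or $p=e$;
\item[(ii)] $\Pr[g(v)=e]$ equals $\theta x_e/2$ if $e$ is a fork, $0$ if $e$ is a dummy edge, and $\theta x_e$ otherwise.
\end{description}
\end{thm}
\begin{pf}
Use the schemes of Lemmas~\ref{first}, \ref{second} and \ref{third} with probabilities $1/8$, $3/8$ and $1/2$. The mixture has type $(19/16,5/16)$.

Fix $v$, and let $\pi$ be the weight of the ports at $v$. Consider sets $A$ of non-dummy inner hyperedges, $B$ of forks and $D$ of direct ports at $v$, of weights $a$, $b$ and $d$. Let $E$ be the event that $E_{v,A}$ holds or $p\in B\cup D$. Put $j=\sum_{e\in A}j_{e,v}$ and $s=a+\pi/2-1$. In the three schemes, respectively,
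\begin{align*}
\Pr[E]&\ge (a+b+d)/2-j,\\
\Pr[E]&\ge (b+d)/3+(s-\gamma^2)_+,\\
\Pr[E]&\ge \frac d4+\Big(1-\frac d4\Big)\frac a{1+a}
=\frac d4+\frac a2-\frac{a(a+d/2-1)}{2(1+a)}\ge\frac d4+\frac a2-\frac{s_+}2 .
\end{align*}
The second line holds because some set of the scheme contains $v$. Ports do so with probability at most $\pi/2$, and inner hyperedges outside $A$ with probability at most $2+\gamma^2-\pi-a$. Hence in the mixture
\[
\Pr[E]\ge\tfrac5{16}(a+b/2+d)-j/8-\zeta,
\]
where $\zeta=0$ if $s\le0$ and $\zeta=\gamma^2/4$ if $s>0$.

Now, independently with probability $16\gamma/5$, move $p$ into $J$ and set $p=\emptyset$. The type becomes $(19/16,\theta)$, and
\[
\Pr[E]\ge\theta(a+b/2+d)-j/8-\zeta+\tfrac{16}5\gamma\Pr[E_{v,A}].
\]
If $s>0$, then $\pi\le2+\gamma^2-a-\gamma$ gives $a>\gamma-\gamma^2\ge3\gamma/4$. In that case the third scheme alone gives $\Pr[E_{v,A}]\ge a/(2+2a)\ge\gamma/4$. So in all cases $\Pr[E]\ge\theta(a+b/2+d)-j/8$.

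By Theorem~\ref{hall} we can choose $g(v)$ satisfying (i) and (ii), except that a non-dummy inner $e$ is chosen only with probability $(\theta x_e-j_{e,v}/8)_+$. As $\theta x(\delta(v))<1$, the shortfall can be made up on outcomes with $g(v)=\emptyset$, by setting $g(v)=e$ and adding $v$ to $K_e$. By Lemma~\ref{first}, doing this for all $e$ and $v$ preserves the type.
\end{pf}

\section{Proof of Theorem~\ref{main}}\label{sec:proof}

We colour the wires by a semi-random process, using the following two results.

\begin{thm}\cite{Karger}\label{karger}
A connected weighted graph on $N$ vertices has $O(N^{2\alpha})$ cuts of weight at most $\alpha$ times the minimum.
\end{thm}

\begin{thm}\cite{Freedman}\label{freedman}
Let $Y_1,Y_2,\ldots\in[0,L]$ be an adapted sequence with conditional means $\mu_i$, where always $\sum\mu_i\le\Lambda$. The probability that some partial sum of the $Y_i-\mu_i$ has absolute value at least $u$ is at most $2\exp(-u^2/(2L(\Lambda+u)))$.
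\end{thm}

Fix a rational $\beta$ with $0<\beta<\min\{\varepsilon,1\}$, and put
\[
\gamma=\frac\beta{70},\quad \eta=\frac{\gamma^2}{10},\quad c=\frac{19}{16},\quad \theta=\frac5{16}-\gamma,\quad \sigma=\frac\theta c,\quad f=\frac3{19},
\]
\[
x_0=\frac{2(1-2\gamma)}{(1-\beta)\lambda},\quad \tau=\frac1{cx_0},\quad k=\lceil\tau\rceil,\quad T=\lfloor(1-\gamma)\tau\rfloor .
\]
Then $(8/19-\varepsilon)\lambda\le\tau\le\lambda/2$. We shall satisfy Lemma~\ref{colour} with $k$ colours.

Let $\ell=\lceil\log(n\lambda)\rceil$. Asymptotic notation refers to $C\to\infty$ with $\beta$ fixed, so that $\lambda/\ell^2\to\infty$. We shall require $(n\lambda)^{O(1)}$ estimates. Each fails with probability at most an arbitrarily large negative power of $n\lambda$, as long as no earlier one has failed. We stop at the first failure, so with positive probability there is none. Unless stated otherwise, Theorem~\ref{freedman} is used with $L=O(\ell)$ and $\Lambda=O(\lambda)$, where it gives the error $O(\ell\sqrt\lambda)=o(\lambda)$.

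Let $B_U$ be the weighted graph obtained from $H_U$ by replacing each triple by a triangle with edge weights $1/2$. It has the same cut function $d$ as $H_U$. Let $b$ be the cut function of $B_U-\rho$. For $\emptyset\ne X\subsetneq V_U$ we have
\begin{equation}\label{half}
2b(X)=d(X)+d(V_U\setminus X)-\lambda\ge d(X).
\end{equation}
Call a non-empty $X\subseteq V_U$ {\em small} if $d(X)\le\lambda/\gamma$. By Theorem~\ref{karger} there are $n^{O(1)}$ small sets. They include $V_U$ and its singletons. We say that $X$ {\em splits} a hyperedge if the latter meets both $X$ and $V_U\setminus X$.

Besides $1,\dots,k$ we use an unlimited supply of {\em private} colours. Condition (i) of Lemma~\ref{colour} will hold for these as well. A {\em spare pair} is a pair of wires of one hyperedge that is given a new private colour. We view it as an edge on $V_U$. At the end its private colour may be renamed as any of $1,\dots,k$.

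\paragraph{The reserve.}
Put each family in the {\em reserve} independently with probability $\beta$. The other families, and their wires and hyperedges, are {\em main}.

In a reserve family, an inner edge becomes a spare pair with probability $2/3$. In an inner triple a uniformly random pair becomes spare. A root wire gets a private colour with probability $2/3$. At a fork, a coloured wire passes its colour to one random successor, while the successors of an uncoloured wire become a spare pair. By induction each wire of the family is coloured with probability $2/3$.

So the hyperedges split by $X$ independently give spare pairs across $X$, each with probability at least $\beta/3$. By (\ref{half}), Chernoff's bound and Theorem~\ref{karger},
\begin{equation}\label{reserve}
\mbox{at least $10\gamma\, d(X)$ reserve pairs cross each $\emptyset\ne X\subsetneq V_U$.}
\end{equation}

\paragraph{The invariant.}
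Each main wire will be {\em selected}, {\em free} or {\em busy}. Free wires are uncoloured, the others are coloured, and selected wires have colours in $\{1,\dots,k\}$. A {\em test set} of $U$ is the set of ports in $\delta(X)$, or the set of forks split by $X$, for a small $X\subseteq V_U$. We regard it as a set of wires entering $U$. We treat the clusters with $|U|>1$ from the top down. When we reach $U$, the following will hold.
\begin{description}
\item[(I1)] The selected wires entering $U$ have distinct colours.
\item[(I2)] Every test set $A$ of $U$ contains $\sigma(1-\beta)|A|+o(\lambda)$ selected wires and $f(1-\beta)|A|+o(\lambda)$ free wires.
\end{description}

Some selected wires are {\em jokers}. A joker gets its colour once the states of all wires entering its cluster are known, and this colour is chosen so that (I1) holds. This is possible by (I2), since $\sigma(1-\beta)\lambda\le5\tau/8$. A joker entering a single terminal is coloured arbitrarily.

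To {\em initialize} a wire is to make it a joker, free, or busy with a new private colour, independently with probabilities $\sigma$, $f$ and $1-\sigma-f$. We begin by initializing the main root wires.

\paragraph{Treating a cluster $U$.}
By Theorem~\ref{karger}, sampling the edges of $B_U-\rho$ with probability $O(\ell/\lambda)$ gives a weighted graph $Q$ on $V_U$ whose cuts have weights $(1\pm\eta)2b(X)/\lambda$ and whose edges have weights $\Omega(1/\ell)$. Fix $Q$.

The {\em items} are the main inner hyperedges of $H_U$ and the ports whose wires are selected. Initially all are {\em unused}. Let $w=1/(C_1\ell)$, where $C_1$ is a large integer depending on $\beta$. We perform steps $t=0,\dots,T-1$.

In step $t$, sample each unused item independently with probability $x_0/(w(1-t/\tau))$. Give a sampled item weight $w$ if it is inner and $w/\sigma$ if it is a port. We verify below that
\begin{equation}\label{sample}
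\mbox{the sample has weight $(1-2\gamma)2d(X)/\lambda\pm\eta$ in $\delta(X)$ for every small $X$.}
\end{equation}
In particular, each such cut contains $O(\ell)$ sampled items.

Add the edges of $Q$ as dummy edges, with their weights multiplied by $2\gamma+3\eta$. Add artificial direct ports $\rho v$, with weights proportional to those in $B_U$, to bring the total port weight to $2$. They have total weight $4\gamma\pm\eta$. Call the resulting weighting $x$.

By (\ref{half}), the dummy edges give each $\emptyset\ne X\subsetneq V_U$ weight at least $4\gamma b(X)/\lambda+2\eta$. This exceeds $2$ if $X$ is not small. For small $X$, adding the sample and the artificial ports gives $x(\delta(X))\ge2d(X)/\lambda\ge2$. Similarly $x(\delta(v))\le2+10\eta=2+\gamma^2$. So Theorem~\ref{local} applies, and we draw a scheme and the $g(v)$ from it.

If $p$ is an item, it becomes {\em used} and the step takes its colour. Otherwise the step takes a colour from $\{1,\dots,k\}$ that belongs to no earlier step at $U$ and to no selected wire entering $U$. Each inner item with $K_e\ne\emptyset$ becomes used. We declare further sampled inner items used at random, so that each is used with probability exactly $cw$. A sampled port is also used with probability $\theta w/\sigma=cw$. The wires of the used items are treated as follows.
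\begin{itemize}
\item Let $e$ be inner and $v\in e$. If $v\in K_e$, then the wire of $e$ at $v$ gets the colour of the step. It is selected if $g(v)=e$ and busy otherwise. The event that $e$ is used and $v\notin K_e$ has probability at least $(c-1)w=fcw$. On a part of this event of probability exactly $fcw$ the wire is free. On the rest it is busy with a new private colour.
\item If $p$ is a fork, then both successors get the colour of the step. The one at $v$ is selected if $g(v)=p$ and busy otherwise.
\end{itemize}
The dummy edges $e$ with $K_e=e$, and the pairs $e-\rho$ for forks $e\in J$, are the {\em virtual edges} of the step. Together with them, the colour of the step connects $V_U$.

After the last step we initialize the wires of the unused inner items. The remaining main forks are handled according to the state of the entering wire.
\begin{itemize}
\item If it is selected, then a random successor inherits its colour and is busy. The other is a joker.
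\item If it is free, then its successors form a spare pair and are busy.
\item If it is busy, then a random successor inherits its colour and is busy. The other is a joker with probability $\sigma/(1-\sigma-f)$, free with probability $2f/(1-\sigma-f)$, and otherwise busy with a new private colour. This is possible because $2\sigma+3f\le1$.
\end{itemize}

\paragraph{The steps can be carried out.}
In step $t$ every unused item becomes used with probability $1/(\tau-t)$. A sample violating (\ref{sample}) stops the process and is counted as using nothing; this changes all conditional means negligibly.

For a small $X$, consider the inner items in $\delta(X)$, the port items in $\delta(X)$, or the fork items split by $X$. Let $R_t$ count the unused ones before step $t$. Theorem~\ref{freedman} gives
\[
R_0-R_t=\sum_{i<t}\frac{R_i}{\tau-i}+o(\lambda).
\]
Since $\sum_{i<T}1/(\tau-i)\le1/\gamma$, Gronwall's inequality yields $R_t=(1-t/\tau)R_0+o(\lambda)$.

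The value of $R_0$ is given by Chernoff's bound for inner items and by (I2) for ports. Hence, if $H_U$ has $m$ hyperedges of the kind considered, their expected weight in the sample is $(1-\beta)x_0m+o(1)$. Chernoff's bound now gives (\ref{sample}), provided $C_1$ is large.

At the end at most $5\gamma\tau/8+o(\lambda)\le k-T$ port items are unused. The same estimate at earlier times shows that the steps never run out of colours.

\paragraph{The invariant is maintained.}
If $p$ is a direct port at $v$, then $g(v)=p$ almost surely, by Theorem~\ref{local}. So each step gives a child $v$ at most one selected wire. Different steps have different colours, and these differ from the colours of the unused selected ports. This gives (I1).

For (I2), consider the probabilities of the states selected, free and busy at the moment when a wire's state is decided. For a root wire or a wire of an inner hyperedge they form the vector $\omega=(\sigma,f,1-\sigma-f)$. For a successor they form the row of
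\[
M=\begin{pmatrix}\frac12&0&\frac12\\[2pt] 0&0&1\\[2pt]
\frac{\sigma}{2(1-\sigma-f)}&\frac f{1-\sigma-f}&1-\frac{\sigma+2f}{2(1-\sigma-f)}\end{pmatrix}
\]
indexed by the state of its predecessor. We have $\omega M=\omega$. All entries of the last column are at least $1/2$, so $M$ at least halves the $\ell_1$-norm of a vector with sum zero.

Let $A$ be a test set of the cluster we are about to treat, and let $A_0$ be its set of main wires. Then $|A_0|=(1-\beta)|A|+o(\lambda)$. Let $A_{i+1}$ be the set of predecessors of the wires in $A_i$. These predecessors are distinct, as they lie in distinct families, and $A_i=\emptyset$ for $i>2n$.

The wires of $A_i$ decided in one step all enter the same child, namely the one containing our cluster. So there are $O(\ell)$ of them. Let $\Delta_i$ be the vector counting the three states in $A_i$, minus $|A_i|\omega$. Apply Theorem~\ref{freedman} to the number of wires decided, and to the number receiving each state, separately for each state of the predecessor and for wires without one. This gives $\Delta_i=\Delta_{i+1}M+o(\lambda)$, uniformly in $i$. Hence $\|\Delta_i\|_1\le\frac12\|\Delta_{i+1}\|_1+o(\lambda)$, and so $\|\Delta_0\|_1=o(\lambda)$. This is (I2).

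\paragraph{Replacing the virtual edges.}
Fix $U$ and $\emptyset\ne X\subsetneq V_U$. We count the virtual edges across $X$ over all steps at $U$.

A dummy edge $e$ has $\tau x_e=\Omega(\lambda/\ell)$. By Theorem~\ref{freedman} with $L=1$ and $\Lambda=u=\tau x_e$, it is virtual at most $2\tau x_e$ times. The dummy weight across $X$ is at most $6\gamma d(X)/\lambda$. So dummy edges contribute at most $6\gamma d(X)$.

Suppose that $X$ is small and splits $m\le\lambda$ forks of $H_U$. The sets $J$ contribute at most
\[
T(3/16+\gamma)(1-\beta)x_0m+o(\lambda)\le(f+\gamma)(1-\beta)m+o(\lambda).
\]
By (I2), the free forks give $f(1-\beta)m-o(\lambda)$ spare pairs across $X$. The excess is thus at most $2\gamma d(X)$. The same bound holds if $X$ is not small, since all the sets $J$ together contain at most $\lambda\le\gamma d(X)$ forks.

With (\ref{reserve}), the spare pairs across $X$ outnumber the virtual edges across $X$ by at least $2\gamma\lambda$. Hence, across any partition $P$ of $V_U$ with $|P|\ge2$, they do so by at least $\gamma\lambda|P|$.

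For each colour $i$, let $M_i$ be the graphic matroid of the spare pairs on $V_U$ after contracting the components of colour $i$. Let $B$ be a set of spare pairs and $P$ the partition into its components. The number $r_i(B)$ falls short of the rank needed to connect $V_U$ by at most the number of virtual edges of colour $i$ across $P$, if $i$ is the colour of a step. For each of the other $k-T\le\gamma\lambda$ colours it falls short by at most $|P|-1$.

So the total shortfall is at most the number of spare pairs outside $B$. In particular, every base of $M_i$ connects $V_U$ together with colour $i$, and by Theorem~\ref{union} the $M_i$ have disjoint bases. Rename the private colours of the $i$th base as $i$. Do this for every $U$, and erase the remaining private colours. Both conditions of Lemma~\ref{colour} now hold, so $\lambda_S(G)\ge k\ge(8/19-\varepsilon)\lambda$.\hfill$\Box$

\section{Discussions}

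We have shown that the asymptotic constant in Conjecture~\ref{conj} is at most $19/8$ when $k$ is large compared with $\log^2|S|$. In our argument, schemes of type $(\nu,\iota)$ with $\nu+\iota=3/2$ lead to the constant $2\nu$.

Better schemes of this kind cannot prove the conjecture. Let $H$ consist of the four triples on $\{\rho,a,b,c\}$, each of weight $2/3$. Every scheme uses the inner triple or has a fork in $J$. Hence $\frac23\nu+2(\frac12-\iota)\ge1$, which gives $2\nu\ge9/4$. To go below $9/4$ one would have to make use of several wires of the same colour entering a cluster.

\begin{op}
Does Corollary~\ref{cor} hold with $2$ in place of $19/8$?
\end{op}

By the proof of the corollary, a negative answer would disprove Conjecture~\ref{conj}.

The assumption $\lambda\ge C\log^2|S|$ is used only for the union bounds in Section~\ref{sec:proof}. This suggests a second question.

\begin{op}
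Does Theorem~\ref{main} hold for all $\lambda\ge\lambda_0(\varepsilon)$, independently of $|S|$?
\end{op}

\end{document}
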